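# Classification of soliton solutions to a nonlocal nonlinear Schrödinger equation and its multi-component generalization with nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions of the PT-symmetric nonlocal nonlinear Schrödinger (NLS) equation on a nonzero background that are ratios of exponential polynomials. No form of the tau function and no property of the scattering data is assumed. First, for any number of components and any signs of the nonlinearity, every such solution that is bounded at infinity is shown to be a quotient of Wronskians built from a Lagrangian subspace of a residue form. Then the scalar case is solved explicitly, with arbitrary multiplicities, and the possible soliton numbers are found for each of the four types of boundary conditions. The list of solitons previously obtained by KP hierarchy reduction turns out to be incomplete in three of the four cases. In the fourth case we prove that there is no soliton, for any number of components.

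## 1. Introduction

Reductions of the AKNS system [1] have produced many integrable wave equations. In 2013 Ablowitz and Musslimani [2] found a reduction that leads to the PT-symmetric nonlocal NLS equation

$$ \mathrm iq_t=q_{xx}-2\sigma q^2\,\overline{q(-x,t)},\qquad \sigma=\pm1, \tag{1.1}$$

whose inverse scattering transform for decaying data was developed in [2, 3]. Its $M$-component generalization of Manakov type [4, 5] is

$$ \mathrm iq_{j,t}=q_{j,xx}-2uq_j,\qquad u=\sum_{l=1}^M\sigma_l\,q_l(x,t)\,\overline{q_l(-x,t)},\qquad \sigma_l=\pm1 . \tag{1.2}$$

We are interested in the boundary conditions

$$ q_j(x,t)\to q_j^{\pm}(t)\quad\text{as } x\to\pm\infty, \tag{1.3}$$

required for $t$ in some interval.

For (1.1) with $|q^\pm|=\rho>0$, Ablowitz, Luo and Musslimani [6] developed the inverse scattering transform under the assumption of simple eigenvalues. Feng, Luo, Ablowitz and Musslimani [7] then constructed solitons by Hirota's method and reduction of the Kadomtsev–Petviashvili (KP) hierarchy. With $\Delta\theta=\arg(q^+/q^-)$, their results are as follows.

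- $\sigma=1$, $\Delta\theta=0$: a family of dark and antidark solitons, given by determinants of even size.
- $\sigma=-1$, $\Delta\theta=\pi$: a one-soliton kink.
- $\sigma=-1$, $\Delta\theta=0$: a standing wave given by a $2\times2$ determinant.
- $\sigma=1$, $\Delta\theta=\pi$: no soliton is found.

It is asserted in [7] that all solitons are thereby obtained, but no converse theorem is proved there, and coupled equations are left as a problem.

Many other families are now known. They include dark, antidark and mixed solitons [8, 9], rogue waves [10], solutions from generalized Bäcklund–Darboux transformations [11], and quasi double Wronskians on a plane wave [12]. Bright solitons are studied in [13], and in [14] for several components. These works start from an ansatz or a transformation and give sufficient conditions for the nonlocal reduction. To our knowledge none of them proves that a list of solitons on a nonzero background is complete.

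In the present paper we prove such a theorem. We call a function *exponential-rational* if it is a ratio of finite linear combinations of monomials $x^nt^le^{ax+bt}$ with $a,b\in\mathbb C$. This class contains every solution for which Hirota's expansion [15] terminates, together with the multiple-pole and rational limits. Poles are allowed, since solitons of (1.1) often have them. Our results are the following.

- Theorem 3.2 gives every exponential-rational solution of (1.2) that is bounded at infinity, in terms of finite-dimensional algebraic data.
- Corollary 3.3 shows that none satisfies (1.3) when all $\sigma_j=1$ and $\sum_j q_j^+\overline{q_j^-}<0$.
- Theorem 4.2 lists, without repetition, all exponential-rational solutions of (1.1) with nonzero background. Theorem 4.4 gives the possible soliton numbers.

Several ideas come from earlier work. The absence of logarithms at the poles of a potential goes back to Duistermaat and Grünbaum [16]. Constructing a wave function inside an invariant space of functions with prescribed poles is due to Chalykh and his coauthors [17, 18], who treat stationary Schrödinger operators. The description of KP solitons by subspaces of polynomials follows Wilson [19]. Condition (3.3) below is a Hermitian version of the finite-rank condition of Helminck and van de Leur [20].

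The paper is organized as follows. Section 2 shows that exponential-rational solutions of the unreduced system are Wronskian quotients. Section 3 imposes the nonlocal reduction for $M$ components. Section 4 treats the scalar equation case by case, and section 5 contains concluding remarks.

## 2. Wronskian form of exponential-rational solutions

Write $\partial=\partial_x$ and $g^\#(x,t)=\overline{g(-x,t)}$. Equation (1.2) is the reduction $r_j=\sigma_jq_j^\#$ of the system

$$ \mathcal Hq_j=0,\quad \mathcal H^Tr_j=0,\qquad \mathcal H=\mathrm i\partial_t-\partial^2+2u,\quad \mathcal H^T=-\mathrm i\partial_t-\partial^2+2u,\quad u=\sum_j q_jr_j . \tag{2.1}$$

Throughout this section $(q,r)$ is an exponential-rational solution of (2.1).

### 2.1. Degrees and free solutions

Fix a finitely generated subgroup $\Gamma\subset\mathbb C^2$ containing all exponents $(a,b)$ in use, and enlarge it when necessary. The monomials span a Laurent polynomial ring $R$ over $\mathbb C[x,t]$, which has unique factorization. Let $K$ be its field of fractions.

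A *degree* assigns to the monomials, additively, values in a totally ordered abelian group, with $x$ and $t$ of nonnegative value. It extends to $R$ by taking the maximum and to $K$ by $\deg(g/f)=\deg g-\deg f$. Differentiation never raises a degree. Since

$$2u=(q_{j,xx}-\mathrm iq_{j,t})/q_j\qquad (q_j\neq0), \tag{2.2}$$

we have $\deg u\le0$ for every degree.

Elements of $R$ obeying a fixed upper bound for each degree form a finite-dimensional space. Those that are nonpositive in every degree are constants. In particular no irreducible $p\in R$ divides both $p_x$ and $p_t$, for otherwise $p_x/p$ and $p_t/p$ would be constants and $p$ a unit.

A total order on $\Gamma$ defines a *principal degree*, which gives $x^nt^le^{ax+bt}$ the value $((a,b),n+l)$, ordered lexicographically. The leading form of an element of $K$ is then $e^{ax+bt}$ times a homogeneous rational function of $x,t$.

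For a constant $\kappa$ put

$$\mathcal H_0=\mathrm i\partial_t-\partial^2+2\kappa,\qquad \theta(z)=zx-\mathrm iz^2t+2\mathrm i\kappa t .$$

Let $\oint$ denote the sum of all finite residues in $z$. For rational $b(z)$, the functions $f_b=\oint b\,e^{\theta}$ solve $\mathcal H_0f=0$. Call their space $\mathcal F$.

Every solution $f\in K$ of $\mathcal H_0f=0$ lies in $\mathcal F$. Indeed, a pole of $f$ at $p$ would make $f_{xx}$ (if $p\nmid p_x$) or $f_t$ (if $p\mid p_x$) more singular than the other terms. Thus $f\in R$, and $f$ is determined by its value at $t=0$, which is also the value of some $f_b$.

### 2.2. Structure of the poles

We will use the operator

$$T=e^{-\theta}\mathcal He^{\theta}=\mathrm i\partial_t-\partial^2-2z\partial+2(u-\kappa).$$

**Lemma 2.1.** *Let $u$ have a pole at an irreducible $p\in R$. Then $p\nmid p_x$, and there is an integer $m\ge1$ such that*

*(a) $u+\frac12m(m+1)\,\partial^2\log p$ has no pole at $p$;*

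*(b) if $\operatorname{ord}_p\varphi\ge m$, then $\operatorname{ord}_pT^n\varphi\ge-m$ for all $n\ge0$ and all $z,\kappa\in\mathbb C$.*

**Proof.** Suppose $p\mid p_x$. Whenever $q_jr_j\ne0$, (2.1) gives, modulo terms regular at $p$,
$$2u\equiv-\mathrm i(\operatorname{ord}_pq_j)\,p_t/p\equiv \mathrm i(\operatorname{ord}_pr_j)\,p_t/p .$$
Since $p\nmid p_t$, every product $q_jr_j$ is regular. This is a contradiction.

*Local expansions.* Let $F$ be the residue field at $p$. The Taylor map $g\mapsto\sum_n(\partial^ng \bmod p)\,y^n/n!$ identifies the completion of $K$ with $F((y))$, and $\partial$ with $\partial_y$. As $\partial_t$ commutes with $\partial_y$, it equals $\delta-\beta\partial_y$, where $\delta$ is a derivation of $F$ and $\beta\in F$. A second Taylor map $c\mapsto\sum_n\delta^nc\,s^n/n!$ embeds $F$ in $\mathcal O=F[[s]]$. We may therefore work in $\mathcal O((y))$, with $\partial_t=\partial_s-\beta\partial_y$ and $\beta\in\mathcal O$.

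By (2.2) the pole of $u$ is at most double. Some $q_j$ or $r_j$ has a pole, of order $m$ say, so $2u=m(m+1)y^{-2}+\cdots$. Hence every nonzero solution of $\mathcal Hg=0$ or $\mathcal H^Tg=0$ has order $\nu=-m$ or $\nu=m+1$. For $g=\sum_{n\ge0} g_ny^{\nu+n}$, the equation $\mathcal Hg=0$ reads

$$n(n+2\nu-1)\,g_n=\mathrm i\,\partial_sg_{n-2}+\sum_{l<n}c_{nl}\,g_l,\qquad c_{nl}\in\mathcal O. \tag{2.3}$$

For $\nu=m+1$ the coefficient $g_0$ is arbitrary. For $\nu=-m$ there is one condition, at $n=2m+1$. It has the form $Dg_0=0$, with $D$ a linear differential operator in $s$.

*The operator $D$ vanishes.* Let $q_j^0,r_j^0$ be the coefficients of $y^{-m}$ in $q_j,r_j$. Let $g$ be the solution of order $m+1$ with $g_0=c$. The equations
$$\chi_{j,x}=r_jg,\qquad \mathrm i\chi_{j,t}=r_jg_x-r_{j,x}g$$
are compatible by (2.1). They have a solution in $\mathcal O[[y]]$ whose constant term is $-\mathrm i(2m+1)\int_0^sr_j^0c\,ds$.

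Now $\mathcal Hg_x=-2u_xg$ and $\mathcal H(q_j\chi_j)=-2(q_jr_j)_xg$. So $g_x-\sum_jq_j\chi_j$ is again a solution. Its coefficient of $y^{-m}$ is

$$\mathrm i(2m+1)\int_0^sG(s,s')\,c(s')\,ds',\qquad G(s,s')=\sum_jq_j^0(s)\,r_j^0(s'). \tag{2.4}$$

The kernel $G$ is not zero. Otherwise, after an $F$-linear change of components preserving $u$, each $j$ would have $q_j^0=0$ or $r_j^0=0$. Each product $q_jr_j$ would then have a factor of order at least $m+1$, and $u$ would be regular.

Let $\sum_lG_ls^{d-l}s'^{\,l}$ be the lowest homogeneous part of $G$. For $c=s^n$, the integral in (2.4) begins with $s^{n+d+1}\sum_lG_l/(n+l+1)$, which is nonzero for large $n$. Thus $\ker D$ is infinite-dimensional over $F$, and $D=0$.

Consequently every $c\in\mathcal O$ gives a solution $g[c]$ with $\nu=-m$, $g_0=c$ and $g_{2m+1}=0$. Its coefficients are linear differential expressions in $c$.

*Proof of (a).* Since $\partial_t(r_jg[c])$ is a $y$-derivative, $\operatorname{res}_y(r_jg[c])$ is independent of $s$. It is also a linear differential expression in the arbitrary series $c$, so it is zero. As $q_j-g[q_j^0]=O(y^{m+1})$, we get $\operatorname{res}_yq_jr_j=0$. Thus $u=\frac12m(m+1)y^{-2}+O(1)$, which is (a).

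*Proof of (b).* Let $Q_0$ be the $\mathcal O$-span of all solutions of $\mathcal Hg=0$. It is $\mathcal H$-invariant and contains an element $y^{m+1}+\cdots$.

By (2.3), the coefficient $g_n$ of $g[c]$ involves fewer than $m$ derivatives of $c$ if $n<2m$. The coefficient $g_{2m}$ contains $\partial_s^mc$ with a nonzero constant factor. Hence $\sum_l\binom ml(-s)^{m-l}g[s^l]\in Q_0$ begins with a nonzero constant times $y^m$. It follows that
$$Q:=Q_0+y^m\mathcal O[[y]]=Q_0+y^{m+2}\mathcal O[[y]],$$
and this $\mathcal O$-module is $\mathcal H$-invariant.

Finally, $T$ differs from $e^{-zy}\mathcal He^{zy}$ by an element of $\mathcal O$. So $T$ preserves $e^{-zy}Q$, which lies between $y^m\mathcal O[[y]]$ and $y^{-m}\mathcal O[[y]]$. This gives (b). $\square$

### 2.3. The wave operator

**Lemma 2.2.** *Fix a principal degree. There are a constant $\kappa$ and a differential operator $W=\partial^N+w_1\partial^{N-1}+\dots+w_N$, with $w_j\in K$ and $\deg w_j\le0$, such that $\mathcal HW=W\mathcal H_0$.*

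**Proof.** Let $\tau_0=\prod p^{m(m+1)/2}$, the product being taken over the poles of $u$. By Lemma 2.1(a), $u+\partial^2\log\tau_0$ lies in $R$. It is nonpositive in every degree, so it is a constant $\kappa$. Hence $\deg(u-\kappa)\le(0,-2)$ for every principal degree.

Regard $z$ as an indeterminate and let $T$ act on $K\otimes\mathbb C(z)$. It multiplies a leading form $e^{ax+bt}g_0$ by $\mathrm ib-a^2-2za$, and this factor vanishes only if $a=b=0$. In that case $T$ acts to leading order as $\mathrm i\partial_t-2z\partial$. A nonzero element of $\ker T$ therefore has the leading form $c(z)(x-2\mathrm izt)^n$. Here $n\ge0$, because the denominators in $x,t$ do not depend on $z$. Thus:

$(\ast)$ *For every principal degree, a nonzero element of $\ker T$ has degree $(0,n)$ with $n\ge0$.*

Multiply $\tau_0$ by a unit so that its leading form is a homogeneous polynomial $h(x,t)$, of degree $n$ say. Then $\varphi=T^n\tau_0$ has the leading form $n!\,h(-2z,\mathrm i)\neq0$.

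By Lemma 2.1(b), all iterates $T^l\tau_0$ lie in $\tau_0^{-1}R[z]$. Since $T$ raises no degree, they span a finite-dimensional space over $\mathbb C(z)$. Let $X^l\mu(X)$, with $\mu(0)\ne0$, be the minimal polynomial of $T$ on $\varphi$, and put $w=\mu(T)\varphi$.

The operator $T$ sends $\varphi$, and every element of negative degree, to an element of negative degree. So $w$ has degree zero, while $Tw,T^2w,\dots$ have negative degree and eventually vanish. By $(\ast)$, $Tw=0$.

Clearing denominators in $z$, write $w=\sum_{j=0}^Nw_jz^{N-j}$ with $w_0\neq0$. Then $\partial w_0=0$ and

$$2\,\partial w_{j+1}=\big(\mathrm i\partial_t-\partial^2+2(u-\kappa)\big)w_j . \tag{2.5}$$

The only possible poles of $w_0$ are factors of $\tau_0$, and these satisfy $p\nmid p_x$. Since $\partial w_0=0$, it follows that $w_0\in R$. By $(\ast)$, applied to all orders on $\Gamma$, $w_0$ contains no exponential. As $\deg w_0\le0$, it is a constant, which we take to be $1$.

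The operator $\mathcal HW-W\mathcal H_0$ involves only $\partial$ and annihilates $e^{\theta(z)}$ for all $z$. Hence it is zero. $\square$

We need one more observation. If a pseudo-differential operator $\sum_{j\ge0}a_j\partial^{n-j}$ commutes with $\mathcal H_0$, then

$$\partial a_0=0,\qquad 2\,\partial a_{j+1}=(\mathrm i\partial_t-\partial^2)\,a_j . \tag{2.6}$$

Hence each $a_j$ is a polynomial in $x$. If the sum is finite, a power of $\mathrm i\partial_t-\partial^2$ annihilates $a_j$, so $a_j\in\mathbb C[x,t]$. In particular, a differential operator that commutes with $\mathcal H_0$ and has coefficients of nonpositive principal degree has constant coefficients.

For a subspace $\Lambda\subset\mathcal F$ with basis $f_1,\dots,f_N$, define

$$\tau=\operatorname{Wr}(f_1,\dots,f_N),\qquad Wg=\operatorname{Wr}(f_1,\dots,f_N,g)/\tau . \tag{2.7}$$

Crum's theorem [21] states that $\mathcal HW=W\mathcal H_0$ with $u=\kappa-\partial^2\log\tau$. This $W$ is a product of factors $\partial-g_x/g$ with $g\in K$, so its coefficients are nonpositive in *every* degree. We call $\Lambda$ *reduced* if it contains no pure exponential $e^{\theta(z_0)}$.

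**Theorem 2.3.** *Every exponential-rational solution of (2.1) has the form*

$$q_j=W\phi_j,\qquad u=\kappa-\partial^2\log\tau,$$

*where $\phi_j\in\mathcal F$ and $W$ is the operator (2.7) of a reduced subspace $\Lambda$. The constant $\kappa$ and the space $\Lambda$ are uniquely determined by $u$.*

**Proof.** Take $W$ from Lemma 2.2. Apply the same lemma to $\mathcal H^T$, with $\mathrm i$ replaced by $-\mathrm i$, and take the formal adjoint. This gives a monic operator $V$, of order $N'$ say, with $V\mathcal H=\mathcal H_0V$. By (2.6), $VW=P_0(\partial)$ has constant coefficients.

Solutions of $\mathcal Hg=0$ that are independent over $\mathbb C$ are also independent over the functions of $t$. To see this, apply $\mathcal H$ to a shortest relation having one coefficient equal to $1$. Hence
$$Y=\{g\in K:\ \mathcal Hg=0,\ Vg=0\}$$
has dimension at most $N'$, and the kernel $\Lambda$ of $W$ in $\mathcal F$ has dimension at most $N$.

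Now $W$ maps the $(N+N')$-dimensional space $\{f\in\mathcal F:P_0(\partial)f=0\}$ into $Y$. So $\dim\Lambda=N$ and the map is onto. Thus $W$ has the form (2.7), and (2.5) with $j=0$ gives the formula for $u$.

Next, $Vq_j$ solves $\mathcal H_0f=0$, so $Vq_j=P_0(\partial)\tilde\phi_j$ for some $\tilde\phi_j\in\mathcal F$. Then $q_j-W\tilde\phi_j\in Y\subset W\mathcal F$, which gives $q_j=W\phi_j$.

If $e^{\theta(z_0)}\in\Lambda$, then $W$ has the right factor $\partial-z_0$. We remove it by applying $\partial-z_0$ to $\Lambda$ and to the $\phi_j$. Repeating this makes $\Lambda$ reduced.

For uniqueness, $\kappa$ is the degree-zero part of $u$. The symbol $w=e^{-\theta}We^\theta$ lies in $\ker T$, and its leading form depends only on $z$. By $(\ast)$, any two such symbols are proportional over $\mathbb C(z)$. Reduced symbols are monic in $z$ and have no factor $z-z_0$, so they coincide. $\square$

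We call $\kappa$ the *background* of the solution and $N=\dim\Lambda$ its *soliton number*.

## 3. General soliton solution to the $M$-component nonlocal NLS equation

We use the calculus of pseudo-differential operators [22]. The subscript $-$ denotes the part of negative order. For differential operators $A,B$ we have
$$(A\,\alpha\partial^{-1}\beta\,B)_-=(A\alpha)\,\partial^{-1}(B^T\beta).$$
A finite sum $\sum\alpha\partial^{-1}\beta$ vanishes if and only if its kernel $\sum\alpha(x,t)\beta(x',t)$ vanishes.

The map $\#$ extends to an antilinear anti-involution of operators with $\partial^\#=\partial$. It satisfies $W^T(g^\#)=(W^\#g)^\#$. For a function of $z$ we write $\bar g(z)=\overline{g(\bar z)}$, and call $g$ real if $\bar g=g$.

**Lemma 3.1.** *Let $\kappa$ be real, let $W$ be the operator (2.7) of $\Lambda$, and put*
$$\Omega=\Big\{g\in\mathbb C[z]:\ \oint bg=0\ \text{ whenever } f_b\in\Lambda\Big\}.$$
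*For rational functions $\eta,b_1,\dots,b_M$ of $z$, the identity*

$$\big(W\eta(\partial)W^\#\big)_-=\sum_j\sigma_j\,(Wf_{b_j})\,\partial^{-1}(Wf_{b_j})^\#$$

*holds if and only if*

$$\oint\eta\,g\bar h=\sum_j\sigma_j\Big(\oint b_jg\Big)\overline{\Big(\oint b_jh\Big)}\qquad\text{for all } g,h\in\Omega. \tag{3.1}$$

**Proof.** Let $\psi(x,t,z)=We^{\theta(z)}$, so that $Wf_b=\oint b\psi$. Use $(\partial-z_0)^{-1}=e^{z_0x}\partial^{-1}e^{-z_0x}$ and its derivatives in $z_0$. The kernel of the left side of the operator identity is then $\oint\eta\,g\bar h$, with $g=\psi(x,t,\cdot)$ and $h=\psi(-x',t,\cdot)$. Hence the identity is (3.1) for these $g,h$.

Both sides of (3.1) depend only on $g,h$ modulo a real polynomial $\hat P$. Choose $\hat P$ to clear also the denominators of all $b$ with $f_b\in\Lambda$. A functional $\oint b\,\cdot$ annihilates $\psi(x,t,\cdot)$ for all $x$ exactly when $f_b\in\Lambda$. By duality, the functions $\psi(x,t,\cdot)$ span $\Omega$ modulo $\hat P$. $\square$

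We define a *spectral datum* to consist of the following.

1. A real rational function $k(z)$ with $k=z-\kappa/z+O(z^{-2})$ at infinity.
2. A real monic polynomial $P$ of degree $2N$, and a subspace $\Omega\subset\mathbb C[z]$ of codimension $N$ containing $P\,\mathbb C[z]$, such that
$$\oint \frac{g\bar h}{P}=0\qquad(g,h\in\Omega). \tag{3.2}$$
3. Rational functions $b_1,\dots,b_M$ such that
$$-\oint\frac{k\,g\bar h}{P}=\sum_j\sigma_j\Big(\oint b_jg\Big)\overline{\Big(\oint b_jh\Big)}\qquad(g,h\in\Omega). \tag{3.3}$$

Condition (3.2) says that $\Omega$ is Lagrangian, that is, equal to its own orthogonal complement, in $\mathbb C[z]/(P)$. Both conditions are finite-dimensional. Given a basis $g_1,\dots,g_N$ of $\Omega$ modulo $P$, we set

$$q_j=\frac{\operatorname{Wr}(f_1,\dots,f_N,\phi_j)}{\operatorname{Wr}(f_1,\dots,f_N)},\qquad f_i=\oint\frac{\bar g_i\,e^\theta}{P},\qquad\phi_j=\oint b_je^\theta . \tag{3.4}$$

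**Theorem 3.2.**

*(i) For every spectral datum, (3.4) solves (1.2).*

*(ii) Let $q$ be an exponential-rational solution of (1.2) that is bounded for large $|x|$, for each $t$ in some interval. Then $q$ has the form (3.4). The space spanned by the $f_i$ can be taken reduced, and then $k$, $P$ and $\Omega$ are unique.*

*(iii) If $q$ satisfies (1.3), then $k=z-\kappa/z$ and $\kappa=\sum_j\sigma_jq_j^+\overline{q_j^-}$. In particular this sum is real and constant.*

*(iv) For $M=1$ no boundedness is needed in (ii), and $k=z-\kappa/(z-\alpha)$ with $\alpha$ real.*

**Proof.** (i) By (3.2), $\Omega$ is the space that Lemma 3.1 attaches to $\Lambda=\operatorname{span}\{f_i\}$. The operator $WP(\partial)^{-1}W^\#$ is monic of order zero, and by the lemma its negative part vanishes. So $W^\#W=P(\partial)$. Applying the lemma with $\eta=-k/P$ gives

$$Wk(\partial)W^{-1}=\partial-\sum_j\sigma_jq_j\partial^{-1}q_j^\# . \tag{3.5}$$

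The coefficient of $\partial^{-1}$ shows that $\sum_j\sigma_jq_jq_j^\#=\kappa-\partial^2\log\tau$. Crum's theorem now gives (1.2).

(ii) Apply Theorem 2.3. Since $u^\#=u$, the constant $\kappa$ is real, and applying $\#$ to $\mathcal HW=W\mathcal H_0$ gives $W^\#\mathcal H=\mathcal H_0W^\#$. By (2.6), $W^\#W=P(\partial)$ has constant coefficients. The polynomial $P$ is real because $W^\#W$ is $\#$-invariant.

Thus $P(\partial)\Lambda=0$, so the space $\Omega$ of Lemma 3.1 contains $P\,\mathbb C[z]$. The lemma with $\eta=1/P$ gives (3.2), and $\Lambda$ is spanned by the $f_i$ of (3.4).

By (2.1), the Lax operator $L=\partial-\sum_jq_j\partial^{-1}r_j$ commutes with $\mathcal H$. Also $L^\#=L$. Hence $W^{-1}LW$ commutes with $\mathcal H_0$, and its coefficients are polynomials in $x$.

Let $\deg_+$ be the degree that gives $x^nt^le^{ax+bt}$ the value $(\operatorname{Re}a,n)$, ordered lexicographically. An element of $R$ of degree $(a_0,n)$ equals $x^ne^{a_0x}(g_0+o(1))$ as $x\to+\infty$. Here $g_0$ is a trigonometric polynomial in $x$, which is nonzero for $t$ outside a discrete set. Such a polynomial does not tend to zero. Therefore boundedness implies $\deg_+q_j\le0$ and $\deg_+r_j\le0$.

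It follows that the coefficients of $W^{-1}LW$ have $\deg_+\le0$. They are thus independent of $x$, and by (2.6) also of $t$. So $W^{-1}LW=k(\partial)$ for a formal series $k=z-\kappa/z+\cdots$.

The operator $(Pk)(\partial)=W^\#LW$ is $\#$-invariant, so $k$ is real. Its negative part is $-\sum_j\sigma_jh_j\partial^{-1}h_j^\#$, where $h_j=P(\partial)\phi_j\in\mathcal F$. Choose a polynomial $P_1\ne0$ with $P_1(\partial)h_j=0$ for all $j$. Then $P_1Pk$ is a polynomial, so $k$ is rational.

Now (3.5) holds, and Lemma 3.1 gives (3.3). Uniqueness follows from that of $W$.

(iii) The elements with $\deg_+\le0$, modulo those with $\deg_+<0$, form the differential field $K_+$ of quotients of trigonometric polynomials in $x$. By (1.3), $q_j$ and $r_j$ reduce in $K_+$ to $q_j^+(t)$ and $\sigma_j\overline{q_j^-(t)}$.

If $g\in K_+$ and $g_x$ is independent of $x$, then $g_x=0$, because $x\notin K_+$. Hence (2.5) with $j=0$ shows that $u$ reduces to $\kappa$. By induction, (2.5) shows that every $w_j$ reduces to a constant. So $W$ reduces to a constant-coefficient operator $w_+(\partial)$, while $L$ reduces to $\partial-\kappa\partial^{-1}$. The identity $LW=Wk(\partial)$ gives $k=z-\kappa/z$.

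(iv) For $M=1$ and $q\neq0$, the coefficients of $L$ are $\pm u\,(\partial^nr)/r$. They are nonpositive in every degree, so the proof of (ii) applies. Now reduce $LW=Wk(\partial)$ with respect to a principal degree. If $-\alpha$ is the $x$-exponent of the leading form of $r$, then $L$ reduces to $\partial-\kappa(\partial-\alpha)^{-1}$. The operator $W$ reduces to one with constant coefficients. This gives $k$, and $\alpha$ is real when $\kappa\ne0$ because $k$ is real. $\square$

**Corollary 3.3.** *If all $\sigma_j=1$, no exponential-rational solution of (1.2) satisfies (1.3) with $\sum_jq_j^+\overline{q_j^-}<0$.*

**Proof.** Such a solution has $k=z-\kappa/z$ with $\kappa<0$. Choose a non-real $z_0$ with $|z_0|^2=-\kappa$ and $P(z_0)\ne0$. Then $k-2\operatorname{Re}z_0=(z-z_0)(z-\bar z_0)/z$. By (3.2), for $g\in\Omega$,

$$\oint\frac{k\,g\bar g}{P}=\big[(z-z_0)g,\,(z-z_0)g\big],\qquad [g,h]:=\oint\frac{g\bar h}{zP}.$$

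The form $[\cdot,\cdot]$ is Hermitian on the $(2N+1)$-dimensional space $\mathbb C[z]/(zP)$. We have $[z^i,z^j]=0$ for $i+j<2N$ and $[z^i,z^j]=1$ for $i+j=2N$. So it has a positive definite subspace of dimension $N+1$.

The image of $(z-z_0)\Omega$ also has dimension $N+1$, so the two subspaces meet in a nonzero vector. The left side of (3.3) is therefore negative for some $g=h$, whereas the right side is nonnegative. $\square$

We list two examples with $k=z-\kappa/z$.

**One-soliton solution.** Take $M=2$ and $P=(z-z_1)(z-z_2)$ with $z_1>0>z_2$. Put $\xi=\theta(z_2)-\theta(z_1)+\mathrm i\gamma$ with $\gamma$ real. We obtain the dark-bright soliton

$$q_1=c\,e^{2\mathrm i\kappa t}\,\frac{z_1+z_2e^\xi}{1+e^\xi},\qquad q_2=d\,\frac{(z_1-z_2)\,e^{\theta(z_1)+\xi}}{1+e^\xi},$$

where $\sigma_1|c|^2z_1z_2=\kappa$ and $\sigma_1|c|^2+\sigma_2|d|^2=-1$.

**$N$-soliton solution.** Let $P$ have the $2N$ distinct roots $z_i,\bar z_i$, with $k(z_i)\ne k(\bar z_j)$ for all $i,j$. Let $\Omega$ be given by $g(\bar z_j)=P'(\bar z_j)\sum_ig(z_i)C_{ij}$. Then (3.2) says that the matrix $C$ is skew-Hermitian. For arbitrary constants $\beta_{il}$, $2\le l\le M$, condition (3.3) is solved by

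$$C_{ij}=\frac{\sum_{l\ge2}\sigma_l\beta_{il}\bar\beta_{jl}}{k(z_i)-k(\bar z_j)},\qquad b_1=\frac cz,\qquad b_l=\sum_i\frac{\beta_{il}}{z-z_i},\qquad\sigma_1|c|^2P(0)=\kappa .$$

## 4. General soliton solution to the nonlocal NLS equation with nonzero boundary conditions

Now let $M=1$ and $\kappa\ne0$. The Galilean symmetry $q\mapsto e^{-\alpha x-\mathrm i\alpha^2t}q(x+2\mathrm i\alpha t,t)$ of (1.1) removes the constant $\alpha$ in Theorem 3.2(iv). Under (1.3) it is already zero. We therefore take $k=z-\kappa/z$.

For real $P$ with $P(0)\neq0$, we regard $k$ as an element of $A=\mathbb C[z]/(P)$. We equip $A$ with the nondegenerate Hermitian form $\langle g,h\rangle=\sum_{P=0}\operatorname{res}\,(g\bar h/P)$.

**Lemma 4.1.** *The following are equivalent for a subspace $\mathcal A\subset A$.*

*(a) $\mathcal A$ is Lagrangian, is invariant under $k$, and contains no element $P/(z-z_0)$.*

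*(b) $P=z^N\Delta(k)$ with $\Delta$ real and monic of degree $N$, and $\mathcal A=\mathbb C[k]\,a$ for a unit $a\in A$ with*

$$a\bar a\in z^{N-1}\,\mathbb C[k]. \tag{4.1}$$

**Proof.** We have $\langle g,P/(z-\bar z_0)\rangle=g(z_0)$. So a Lagrangian subspace contains no $P/(z-z_0)$ exactly when its elements have no common zero among the roots of $P$.

Assume (a). An eigenspace of $k$ in $A$ is the kernel of some $z^2-k_0z-\kappa$. It has dimension at most two and contains an element $P/(z-z_0)$. Hence the eigenspaces of $k$ in $\mathcal A$ are lines. So $\mathcal A=\mathbb C[k]a$ is cyclic, with minimal polynomial $\Delta$ of degree $N$, and $a$ is a unit by the first remark. Thus $P$ divides $z^N\Delta(k)$. Both are monic of degree $2N$, so they are equal, and $\Delta$ is real.

For such $P$ the subalgebra $\mathbb C[k]\subset A$ has dimension $N$. If $\deg g<N$, then $z^{N-1}g(k)/P=g(k)/(z\Delta(k))$ is regular at $0$ and is $O(z^{-2})$ at infinity. Its residues therefore sum to zero. Counting dimensions, $\mathbb C[k]^\perp=z^{N-1}\mathbb C[k]$.

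Hence, for a unit $a$, the space $\mathbb C[k]a$ is Lagrangian if and only if (4.1) holds. This proves both implications. $\square$

**Theorem 4.2.** *Up to the Galilean symmetry, the exponential-rational solutions of (1.1) with background $\kappa\neq0$ are exactly*

$$q=c\,e^{2\mathrm i\kappa t}\,\frac{\operatorname{Wr}(f_{1,x},\dots,f_{N,x})}{\operatorname{Wr}(f_1,\dots,f_N)},\qquad f_j=\sum_{P=0}\operatorname{res}\frac{k^{j-1}a\,e^{\theta}}{P}, \tag{4.2}$$

*where $\kappa$ is real, $P=z^N\Delta(k)$ and $a$ are as in Lemma 4.1(b), and*

$$\sigma|c|^2(-\kappa)^N=\kappa . \tag{4.3}$$

*The solution determines $\kappa$, $N$, $\Delta$ and $c$. It determines $a$ up to a unit of the subalgebra $\mathbb C[k]$.*

**Proof.** Take the reduced $W$ of Theorem 3.2. The negative part of $LW=Wk(\partial)$ gives
$$q(x,t)\,(W^Tr)(x',t)=\kappa\,w_N(x,t).$$
Here $w_N\neq0$, since $e^{\theta(0)}\notin\Lambda$. So $q$ is a function of $t$ times $We^{\theta(0)}=e^{2\mathrm i\kappa t}w_N$. Both solve $\mathcal Hg=0$, hence $q=c\,We^{\theta(0)}$ with $c$ constant.

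Moreover $W^Tr=\sigma(W^\#q)^\#=\sigma\bar cP(0)e^{-2\mathrm i\kappa t}$. Therefore $\sigma|c|^2P(0)=\kappa$, and in particular $P(0)\ne0$.

In (3.3) we now have $b_1=c/z$, and the residue at $z=0$ on the left equals the right side. So (3.3) is equivalent to $\langle kg,h\rangle=0$ for $g,h\in\Omega$. This means that the Lagrangian subspace $\Omega\bmod P$ is invariant under $k$.

Its conjugate $\mathcal A$ satisfies $\Lambda=\{f_{a/P}:a\in\mathcal A\}$. The space $\Lambda$ is reduced exactly when $\mathcal A$ contains no $P/(z-z_0)$. Lemma 4.1 gives (4.2), after $(-1)^N$ is absorbed into $c$, and $P(0)=(-\kappa)^N$ gives (4.3).

Conversely, the same computation shows that these data satisfy (3.2) and (3.3) with $\Lambda$ reduced. Theorem 3.2 then gives both the solution and the uniqueness. $\square$

Let $k_1,\dots,k_N$ be the roots of $\Delta$, repeated according to multiplicity. Let $z_j$ and $z_j'=-\kappa/z_j$ be the roots of $z^2-k_jz-\kappa$, with $\operatorname{Re}z_j\ge\operatorname{Re}z_j'$. Equality holds exactly when $k_j^2+4\kappa\in(-\infty,0]$.

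**Lemma 4.3.** *The solution (4.2) tends exponentially to limits as $x\to\pm\infty$ if and only if $\operatorname{Re}z_j>\operatorname{Re}z_j'$ for all $j$. In that case*

$$q^+=c\,e^{2\mathrm i\kappa t}\prod_jz_j,\qquad q^-=c\,e^{2\mathrm i\kappa t}\prod_jz_j'. \tag{4.4}$$

**Proof.** Assume the inequalities. A root $k_j$ of multiplicity $n$ gives a direct summand of $\Lambda$. Since $a$ is a unit and $k'(z_j)\neq0$, at fixed $t$ this summand has a basis
$$x^le^{z_jx}+(\text{polynomial})\,e^{z_j'x},\qquad 0\le l<n.$$
The second terms are exponentially negligible as $x\to+\infty$, so $W\to\prod_j(\partial-z_j)$. The limit $x\to-\infty$ is similar, and (4.4) follows.

Conversely, suppose the convergence is exponential. As in Theorem 3.2(iii), $W$ reduces at $\pm\infty$ to constant-coefficient operators $w_\pm(\partial)$. From $W^\#W=P(\partial)$ we get $P=\bar w_-w_+$.

Now $u-\kappa$ is negative for the degree $\operatorname{Re}a$. Modulo terms negative in that degree, (2.5) shows inductively that each $w_j$ is independent of $x$, and so equals its constant reduction. Thus the coefficients of $W-w_+(\partial)$ are negative in that degree. The analogous statement holds at $-\infty$.

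Suppose that a root $k_j$, of multiplicity $n$, has $\operatorname{Re}z_j=\operatorname{Re}z_j'$, and put $S=z^2-k_jz-\kappa$. A generator $f$ of the corresponding summand of $\Lambda$ has annihilator $S(\partial)^n$. All its exponents have the same real part, so $Wf=0$ forces $w_\pm(\partial)f=0$. Hence $S^n\mid w_+$. The same argument for the root $\bar k_j$ gives $S^n\mid\bar w_-$. Then $S^{2n}\mid P$, which is false. $\square$

Suppose the $k_j$ are distinct and satisfy the inequalities of Lemma 4.3. Define $j^*$ by $z_{j^*}=\bar z_j$. We have $P'(z_j)/P'(z_j')=-(z_j/z_j')^{N-1}$, so the Lagrangian condition becomes explicit. In (4.2) we may take

$$f_j=e^{\theta(z_j)}+\gamma_je^{\theta(z_j')},\qquad \gamma_j\bar\gamma_{j^*}=(z_j/z_j')^{N-1}. \tag{4.5}$$

**Theorem 4.4.** *Let $q$ be an exponential-rational solution of (1.1) with nonzero limits $q^\pm$. Then $\Delta\theta$ is $0$ or $\pi$, and $q$ is given by (4.2). Moreover:*

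- *if $\sigma=1$ and $\Delta\theta=0$, then $N$ is even;*
- *if $\sigma=-1$ and $\Delta\theta=\pi$, then $N$ is odd;*
- *if $\sigma=-1$ and $\Delta\theta=0$, there is no parity restriction;*
- *the case $\sigma=1$, $\Delta\theta=\pi$ does not occur.*

*If in addition $|q^+|=|q^-|$ and the convergence is exponential, then $N\ne1$ in the third case. Every other value of $N$ allowed above is attained by such a solution.*

**Proof.** By Theorem 3.2(iii), $\kappa=\sigma q^+\overline{q^-}$ is real. By (4.3), $\sigma=(-1)^N$ if $\kappa>0$, and $\sigma=-1$ if $\kappa<0$. This proves the four statements.

If $N=1$, $\kappa<0$ and the convergence is exponential, then $z_1$ and $z_1'$ are distinct real numbers of the same sign. So (4.4) gives $|q^+|\ne|q^-|$. Solutions for the remaining values of $N$ are constructed in the next three subsections. $\square$

### 4.1. Soliton solutions with $\sigma=1$, $\Delta\theta=0$

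Here $\kappa=\rho^2$. In (4.5) choose conjugate pairs $z_j=\rho e^{\pm\mathrm i\vartheta_j}$, with distinct $\vartheta_j\in(0,\pi/2)$. This gives every even $N$, with $q^+=q^-$. The solutions of [7] all have $|z_j|=\rho$.

The $z_j$ need not lie on this circle. Let $\zeta$ be non-real, with $\operatorname{Re}\zeta>0$ and $|\zeta|\ne\rho$. The quartet $\zeta,\ \bar\zeta,\ \rho^2/\zeta,\ \rho^2/\bar\zeta$ gives a four-soliton solution with $q^+=q^-$. By the uniqueness of $\Delta$, it is not in the family of [7].

### 4.2. Soliton solutions with $\sigma=-1$, $\Delta\theta=\pi$

Again $\kappa=\rho^2$. Adding the point $z=\rho$ to the pairs of section 4.1 gives every odd $N$, with $q^+=-q^-$. The kink of [6, 7] has $N=1$.

As a globally regular example with $N=3$, take $\rho=c=1$, $(z_1,z_2,z_3)=(1,e^s,e^{-s})$ with $s>0$, and $\gamma_j=-\mathrm iz_j^2$. Put
$$C=\cosh s,\qquad \omega=2\sinh2s,\qquad \Theta=\tanh(x+\mathrm i\pi/4)=\tanh2x+\mathrm i\operatorname{sech}2x.$$
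Expanding the two Wronskians in (4.2) gives

$$q=e^{2\mathrm it}\,\frac{C\cosh2Cx-\big(\sinh2Cx-\mathrm i\cosh(2s-\mathrm i\omega t)\big)\,\Theta}{C\,\Theta\cosh2Cx-\sinh2Cx-\mathrm i\cos\omega t}. \tag{4.6}$$

The imaginary part of the denominator is
$$\frac{C\cosh2Cx}{\cosh2x}-\cos\omega t\ \ge\ C-1>0.$$
So (4.6) is smooth for all real $x,t$, and it tends to $\pm e^{2\mathrm it}$ as $x\to\pm\infty$. It is a breathing kink, with
$$|q(0,t)|^2=1+\frac{4C\sinh^2s}{C-\cos\omega t}.$$

### 4.3. Soliton solutions with $\sigma=-1$, $\Delta\theta=0$

Here $\kappa=-\rho^2$. For $N\ge2$, take distinct $s_1,\dots,s_{N-1}>0$ and put

$$z_j=\rho e^{s_j}\quad(j<N),\qquad z_N=-\rho\,e^{-(s_1+\dots+s_{N-1})},\qquad|\gamma_j|=|z_j/\rho|^{N-1}.$$

Then (4.5) holds and $\prod_j z_j=\prod_j z_j'=-\rho^N$. Hence $q^+=q^-$, with modulus $\rho$. The standing wave of [6, 7] has $N=2$, but every $N\ge2$ occurs, including the odd values. The value $N=0$ gives the plane wave. This completes the proof of Theorem 4.4.

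## 5. Summary and concluding remarks

We have proved a converse to the construction of solitons for the nonlocal NLS equation. For any number of components and any signs, every exponential-rational solution that is bounded at infinity has the form (3.4). For the scalar equation on a nonzero background, the complete list is (4.2), with no boundary condition assumed. It includes multiple roots, roots on the continuous spectrum and at its branch points, and unequal amplitudes at the two ends. The parity rules and the absence of solitons for $\sigma=1$, $\Delta\theta=\pi$ follow from the single identity (4.3).

Two questions are not settled here. First, we have not determined which members of the list are free of real poles; (4.6) shows that regular solutions outside the list of [7] do exist. Second, for $M\ge2$ we have solved the finite-dimensional condition (3.3) in closed form only in the examples of section 3. Whether a given datum satisfies (1.3) must then be read off from the leading terms of (3.4). A vector analogue of Lemmas 4.1 and 4.3 would be a natural next step.

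## References

[1] Ablowitz M J, Kaup D J, Newell A C and Segur H 1974 *Stud. Appl. Math.* **53** 249

[2] Ablowitz M J and Musslimani Z H 2013 *Phys. Rev. Lett.* **110** 064105

[3] Ablowitz M J and Musslimani Z H 2016 *Nonlinearity* **29** 915

[4] Yan Z 2015 *Appl. Math. Lett.* **47** 61

[5] Grahovski G G, Mustafa J I and Susanto H 2017 arXiv:1711.10833

[6] Ablowitz M J, Luo X-D and Musslimani Z H 2018 *J. Math. Phys.* **59** 011501 (arXiv:1612.02726)

[7] Feng B-F, Luo X-D, Ablowitz M J and Musslimani Z H 2018 *Nonlinearity* **31** 5385 (arXiv:1712.09172)

[8] Li M and Xu T 2015 *Phys. Rev. E* **91** 033202

[9] Xu T, Lan S, Li M, Li L-L and Zhang G-W 2019 *Physica D* **390** 47

[10] Yang B and Yang J, arXiv:1711.05930 and arXiv:1903.06203

[11] Michor J and Sakhnovich A L 2019 *J. Phys. A* **52** 025201 (arXiv:1806.05019)

[12] Zhang D-J, Liu S-M and Deng X 2023 *Open Commun. Nonlinear Math. Phys.* **3** 23 (arXiv:2209.04826)

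[13] Yang J 2017 arXiv:1712.01181

[14] Rao J, He J, Kanna T and Mihalache D 2020 *Phys. Rev. E* **102** 032201

[15] Hirota R 2004 *The Direct Method in Soliton Theory* (Cambridge University Press)

[16] Duistermaat J J and Grünbaum F A 1986 *Commun. Math. Phys.* **103** 177

[17] Chalykh O A, Feigin M V and Veselov A P 1999 *Commun. Math. Phys.* **206** 533

[18] Chalykh O, Etingof P and Oblomkov A 2003 *Commun. Math. Phys.* **239** 115

[19] Wilson G 1993 *J. Reine Angew. Math.* **442** 177

[20] Helminck G F and van de Leur J W 1998 *Commun. Math. Phys.* **193** 627

[21] Matveev V B and Salle M A 1991 *Darboux Transformations and Solitons* (Springer)

[22] Dickey L A 2003 *Soliton Equations and Hamiltonian Systems* 2nd edn (World Scientific)
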